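\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Contact order via a logarithmic derivative]{Contact order of rational inner functions via a logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

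\begin{abstract}
We give a short proof of the theorem of Bickel, Pascoe, and Sola that the contact order of a rational inner function at a singularity on $\T^2$ is the order to which its unimodular level curves touch, with at most one level excluded. We also prove the accompanying results: the level curves are analytic, the contact orders in the two variables agree, and the two partial derivatives have the same $L^{\p}$-integrability. The main step is the evaluation of one logarithmic derivative at a zero of a finite Blaschke product. It makes Puiseux series unnecessary, and it yields a formula for the excluded level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}\label{sec:intro}

\subsection{Introduction}
In one variable, the boundary behavior of a finite Blaschke product can be read from its zeros. A zero at a small distance $\delta$ from the unit circle $\T$ forces the product through most unimodular values on an arc of length comparable to $\delta$. The zero cannot reach the circle, though, without cancelling against its pole. In two variables, zeros and poles can meet on the boundary without cancelling, and one would like to know how much of this picture survives at such a point.

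Let $\D$ be the unit disk. A \emph{rational inner function} (RIF) on $\D^2$ is a quotient $\phi=q/p$ of coprime polynomials, with $p$ zero-free in $\D^2$, such that $|\phi|\le 1$ in $\D^2$ and $|\phi|=1$ almost everywhere on $\T^2$. The zeros of $p$ on $\T^2$ are the \emph{singularities} of $\phi$. Following Knese's work on integrability of rational functions \cite{Kne15}, Bickel, Pascoe, and Sola \cite{BPS18} attached two \emph{contact orders} to a singular RIF. Each records how quickly the zeros of $\phi$ approach $\T^2$ when one of the variables is kept on $\T$. In \cite{BPS20}, they showed that these numbers can be recovered from the \emph{unimodular level sets}
\[
\LL_\lambda=\{z\in\C^2\colon q(z)=\lambda p(z)\},\qquad \lambda\in\T,
\]
and deduced that they coincide.

Later work has approached these facts through Puiseux expansions. Bickel, Knese, Pascoe, and Sola \cite[Theorems 2.16 and 2.20]{BKPS} factor $p$ locally into Puiseux branches, and match these with the branches of $\LL_\lambda$ for all but finitely many $\lambda$. Knese extends this theory in \cite{Kne24a} and surveys it in \cite{Kne24b}. Recently, Beslikas, Krajina, and Torkinejad Ziarati \cite{BKT26} found a short argument with Taylor coefficients showing that the two variables play the same role for membership of an RIF in Dirichlet-type spaces. That argument is global and does not concern level curves.

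Our aim is to prove the main results of \cite{BPS20} using only elementary function theory in one variable and the fact that coprime polynomials in two variables have finitely many common zeros.

\subsection{Overview}
The statements below are informal, and each points to its precise version. They can be followed on the standard example
\begin{equation}\label{eqn:example}
\phi(z_1,z_2)=\frac{z_1+z_2-2z_1z_2}{2-z_1-z_2},
\end{equation}
which is singular at $(1,1)$. Here $\LL_1$ is the union of the lines $z_1=1$ and $z_2=1$, and every other $\LL_\lambda$ is the graph of
\[
z_1=\psi^\lambda(z_2)=\frac{2\lambda-(1+\lambda)z_2}{1+\lambda-2z_2}.
\]

\begin{theorem*}[\ref{thm:smooth}]
Near a singularity, every unimodular level set of an RIF is a finite union of smooth analytic curves.
\end{theorem*}

For $\zeta\in\T\setminus\{1\}$, the function $\phi(\cdot,\zeta)$ in \eqref{eqn:example} has the single zero $a(\zeta)=\zeta/(2\zeta-1)$, and
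\[
1-|a(\zeta)|^2=\frac{2|1-\zeta|^2}{|2\zeta-1|^2},\qquad
\psi^\lambda(\zeta)-\psi^\mu(\zeta)=\frac{2(\lambda-\mu)(1-\zeta)^2}{(1+\lambda-2\zeta)(1+\mu-2\zeta)}.
\]
Both quantities vanish to order $2$ at $\zeta=1$, unless $\lambda$ or $\mu$ equals $1$. The main theorem says that this is the general pattern.

\begin{theorem*}[\ref{thm:CO}]
Once at most one value has been removed from $\T$, any two distinct level sets touch at a given singularity to an order equal to the contact order there.
\end{theorem*}

\begin{theorem*}[\ref{thm:equal} and \ref{cor:integral}]
At each singularity the two contact orders have a common value $\K$. For $1\le\p<\infty$, either partial derivative of $\phi$ is in $L^\p$ near the singularity exactly when $\K(\p-1)<1$.
\end{theorem*}

These are Theorems 2.9, 3.1, 4.1, and 2.7 and Corollary 4.3 of \cite{BPS20}. In that paper, Puiseux expansions give both the smoothness of level curves and the existence of contact order. One half of the main theorem is proved by following the winding of Blaschke products along shrinking arcs. The other half comes from the integrability theorem of \cite{BPS18} and a variational estimate. The exchange of variables requires a Horn Lemma, which rests on Nevanlinna representations.

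We use none of these tools. Our main step is the following observation. If $a$ is a zero of a finite Blaschke product $b$, then
\[
\sum_{b(x)=\lambda}\frac{1}{1-\bar x a}
\]
is an affine function of $\bar\lambda$ whose constant term has modulus at least $1/(1-|a|^2)$. The sum can be large only if some solution of $b(x)=\lambda$ is close to $a$, and an affine function can be small only near one point. That point accounts for the excluded level. The existence of contact order comes out of the same estimate, and integrability is a corollary.

Several ingredients are borrowed. Slicing an RIF into Blaschke products, and estimating its derivatives slice by slice, is the method of \cite{BPS18}. Comparing level points with the zero nearest to the circle, and inverting level curves to exchange the variables, are ideas from \cite{BPS20}. Analyticity of the level curves is an instance of Rellich's theorem on real-rooted families \cite{Rel37}, and we claim no novelty for proving it by reflection. Locating a root by the size of a logarithmic derivative is a classical device, usually associated with Laguerre. We do not reprove the finer branch-by-branch results of \cite[Section 5]{BPS20} and \cite{BKPS}.

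\subsection{Structure of the paper}
Section \ref{sec:level} fixes the definitions and parametrizes the level sets. Section \ref{sec:CO} contains the Blaschke product lemma and the proof of the main theorem. In Section \ref{sec:equal} we exchange the variables and treat integrability. Section \ref{sec:examples}, which the proofs do not need, computes the excluded level.

\section{Slices and level sets near a singularity}\label{sec:level}

\subsection{Preliminaries}
Rotating each variable moves a given singularity to $(1,1)$, so our standing assumption is:
\begin{center}
(A)\quad $\phi=q/p$ is an RIF on $\D^2$ with $p(1,1)=0$.
\end{center}
Then $\phi$ is not constant, so $|q|<|p|$ in $\D^2$. By continuity, $|q|\le|p|$ on $\overline{\D^2}$ and $|q|=|p|$ on $\T^2$. In particular $q(1,1)=0$. Neither $p(\cdot,1)$ nor $q(\cdot,1)$ is the zero polynomial, since otherwise both would be, and $z_2-1$ would be a common factor.

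Throughout, $\zeta$ is a point of $\T\setminus\{1\}$ close to $1$. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when also $B\lesssim A$. The constants, and the required closeness of $\zeta$ to $1$, may depend on $\phi$ and on other fixed data such as the levels considered.

As $p$ and $q$ have finitely many common zeros, $p(\cdot,\zeta)$ and $q(\cdot,\zeta)$ have no common root. Hence $p(\cdot,\zeta)$ has no root in $\overline\D$, and
\[
b_\zeta:=\phi(\cdot,\zeta)
\]
is a finite Blaschke product of degree at most $n:=\deg_{z_1}q$. We recall the basic facts about a Blaschke product $b$ with zeros $a_1,\dots,a_d\in\D$, where $d\ge1$; see \cite[Section 7]{GMR}. One has
\begin{equation}\label{eqn:deriv}
\frac{xb'(x)}{b(x)}=|b'(x)|=\sum_{k=1}^d\frac{1-|a_k|^2}{|x-a_k|^2}\qquad(x\in\T).
\end{equation}
Thus $\int_\T|b'(x)|\,|dx|=2\pi d$, and for $\lambda\in\T$ the equation $b=\lambda$ has exactly $d$ solutions, all simple and unimodular. We call them the \emph{$\lambda$-points} of $b$.

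Fix $r\in(0,\frac12)$ so that $1$ is the only root of $q(\cdot,1)$ in the disk $|z_1-1|\le 2r$. The zeros of $b_\zeta$ in this disk will be called \emph{local zeros}. By Rouch\'e's theorem there is at least one, and they all tend to $1$ as $\zeta\to1$.

\begin{definition}\label{def:CO}
Let $a(\zeta)$ be a local zero of largest modulus, and set $\delta(\zeta)=1-|a(\zeta)|$. The \emph{$z_1$-contact order} of $\phi$ at $(1,1)$ is the exponent $\K_1$ for which
\[
\delta(\zeta)\approx|1-\zeta|^{\K_1}.
\]
The \emph{$z_2$-contact order} $\K_2$ is defined with the variables interchanged.
\end{definition}

The existence of this exponent is part of Theorem \ref{thm:CO}. In \cite[Definition 2.5]{BPS20}, each branch of local zeros has its own exponent and $\K_1$ is the largest of them, which is the same number.

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
Assume (A) and let $\lambda\in\T$. There are functions $\psi^\lambda_1,\dots,\psi^\lambda_L$, with $L=L_\lambda\ge1$, that are holomorphic near $1$, unimodular on $\T$, and equal to $1$ at $1$, such that near $(1,1)$ the set $\LL_\lambda$ is the union of the graphs
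\[
z_1=\psi^\lambda_j(z_2),\qquad j=1,\dots,L,
\]
and, for at most one $\lambda$, the line $z_2=1$. Moreover, except for at most one $\lambda$, all the derivatives $(\psi_j^\lambda)'(1)$ are negative.
\end{theorem}

The last claim will follow from a familiar local form of Hopf's lemma.

\begin{lemma}\label{lem:hopf}
Let $f\not\equiv0$ be holomorphic near $1$, with $f(1)=0$ and $\re f\ge0$ at the points of $\D$ near $1$. Then $f'(1)<0$.
\end{lemma}

\begin{proof}
Let $c(1-z)^m$ be the leading term of $f$. Putting $z=1-te^{i\theta}$ and letting $t\searrow0$ gives $\re(ce^{im\theta})\ge0$ for $|\theta|<\pi/2$. This forces $m=1$ and $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $p$ and $q$ are coprime, each of the lines $z_1=1$ and $z_2=1$ lies in $\LL_\lambda$ for at most one $\lambda$. Write $q-\lambda p=(z_2-1)^kF$ with $F(\cdot,1)\not\equiv0$, and let $L\ge0$ be the order of vanishing of $F(\cdot,1)$ at $1$. For $z_2$ in a small disk $\Delta$ about $1$, the polynomial $F(\cdot,z_2)$ has $L$ roots near $1$, and they tend to $1$ as $z_2\to1$.

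The roots of $F(\cdot,\zeta)$ are the $\lambda$-points of $b_\zeta$, so they are simple and unimodular. Hence the discriminant of $F$ in $z_1$ is not identically zero, and after shrinking $\Delta$, the roots are simple for all $z_2\in\Delta\setminus\{1\}$. On the simply connected set $\Delta\setminus[1,\infty)$, our $L$ roots are therefore holomorphic functions $\psi_1,\dots,\psi_L$. With $\psi_j(1):=1$, each is continuous on $\Delta\cap\overline\D$ and unimodular on $\Delta\cap\T$. By Schwarz reflection, it extends from $\Delta\cap\D$ to a holomorphic function near $1$. The extensions are distinct, and by the identity theorem they still solve $F(\psi_j(z_2),z_2)=0$. So they account for all $L$ roots.

As $\LL_\lambda$ misses $\D^2$, we have $|\psi_j|\ge1$ in $\D$. Lemma \ref{lem:hopf}, applied to $\log\psi_j$, shows that $\psi_j'(1)<0$ unless $\psi_j\equiv1$, in which case $\LL_\lambda$ contains the line $z_1=1$.

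Finally, suppose $L=0$, so that $F(1,1)\ne0$ and $k\ge1$. For each $z_1\in\D$ near $1$, Lemma \ref{lem:hopf} applies to $1-\bar\lambda\phi(z_1,\cdot)$ and gives $k=1$ and $\bar\lambda F(z_1,1)/p(z_1,1)>0$. A rational function that is real on an open set is constant, but this one has a pole at $z_1=1$. Thus $L\ge1$.
\end{proof}

\subsection{Order of contact}
For $\lambda\ne\mu$, the sets $\LL_\lambda$ and $\LL_\mu$ meet only at common zeros of $p$ and $q$. Hence no difference $\psi^\lambda_i-\psi^\mu_j$ vanishes identically.

\begin{definition}
For distinct $\lambda,\mu\in\T$, the \emph{$z_1$-order of contact} $\K^{\lambda,\mu}$ of $\LL_\lambda$ and $\LL_\mu$ at $(1,1)$ is the largest order of vanishing at $1$ among the functions $\psi^\lambda_i-\psi^\mu_j$.
\end{definition}

Equivalently, $\K^{\lambda,\mu}$ is the positive integer describing the gap between the two level sets:
\begin{equation}\label{eqn:gap}
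g_{\lambda,\mu}(\zeta):=\min_{i,j}|\psi^\lambda_i(\zeta)-\psi^\mu_j(\zeta)|\approx|1-\zeta|^{\K^{\lambda,\mu}}.
\end{equation}

\section{Zeros vs level curves}\label{sec:CO}

We can now state the main theorem precisely.

\begin{theorem}\label{thm:CO}
Assume (A). The contact order $\K_1$ exists and is a positive integer, and $\K^{\lambda,\mu}\le\K_1$ for all distinct $\lambda,\mu\in\T$. Moreover, there is a point $\mu_0\in\C\cup\{\infty\}$ such that
\[
\K^{\lambda,\mu}=\K_1\qquad\text{for all distinct }\lambda,\mu\in\T\setminus\{\mu_0\}.
\]
\end{theorem}

\subsection{A logarithmic derivative}

\begin{lemma}\label{lem:key}
Let $a$ be a zero of a Blaschke product $b$ of degree $d$. There is a number $\nu\in\C$ such that
\[
|\lambda-\nu|\cdot\dist\big(a,b^{-1}(\lambda)\big)\le d\,(1-|a|^2)\qquad\text{for every }\lambda\in\T.
\]
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be the zeros of $b$ and $x_1,\dots,x_d$ its $\lambda$-points. For some $c\neq0$,
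\[
1-\bar\lambda b(z)=c\prod_{k=1}^d\frac{1-\bar x_kz}{1-\bar a_kz}.
\]
Applying $z\frac{\partial}{\partial z}\log$ to both sides at $z=a$, where $b$ vanishes, we get
\begin{equation}\label{eqn:identity}
\sum_{k=1}^d\frac1{1-\bar x_ka}=S+\bar\lambda\,ab'(a),\qquad\text{where}\quad S=\sum_{k=1}^d\frac1{1-\bar a_ka}.
\end{equation}
All terms of $S$ have positive real part and one of them is $1/(1-|a|^2)$, so $|S|\ge1/(1-|a|^2)$. Set $\nu=-ab'(a)/S$. The right side of \eqref{eqn:identity} has modulus $|S|\,|\lambda-\nu|$. The left side has modulus at most $d/\dist(a,b^{-1}(\lambda))$, because $|1-\bar x_ka|=|x_k-a|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CO}}
Let $\lambda,\mu\in\T$ be distinct. We bound the gap $g_{\lambda,\mu}$ from both sides in terms of $\delta$.

\smallskip
\noindent\emph{Lower bound.} Let $I=\{x\in\T\colon|x-1|\le r\}$. Every zero of $b_\zeta$ is at distance at least $\delta(\zeta)$ from $I$: for local zeros this holds by definition, and the others are at distance at least $r$. The $k$th term in \eqref{eqn:deriv} is at most $2/|x-a_k|$, so
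\begin{equation}\label{eqn:sup}
|b_\zeta'|\le 2n/\delta(\zeta)\quad\text{on } I.
\end{equation}
Integrating along $I$ from $\psi^\lambda_i(\zeta)$ to $\psi^\mu_j(\zeta)$ gives $|\lambda-\mu|\le\pi n\,|\psi^\lambda_i(\zeta)-\psi^\mu_j(\zeta)|/\delta(\zeta)$. Therefore
\begin{equation}\label{eqn:lower}
g_{\lambda,\mu}(\zeta)\gtrsim\delta(\zeta).
\end{equation}

\noindent\emph{Upper bound.} Let $\nu(\zeta)$ be the number that Lemma \ref{lem:key} assigns to the zero $a(\zeta)$ of $b_\zeta$, and fix $\eta>0$. If $\nu(\zeta)$ is at distance at least $\eta$ from both $\lambda$ and $\mu$, then $b_\zeta$ has a $\lambda$-point and a $\mu$-point within $2n\delta(\zeta)/\eta$ of $a(\zeta)$. These points approach $1$ as $\zeta\to1$, so they lie on the graphs of Theorem \ref{thm:smooth}. Thus
\begin{equation}\label{eqn:upper}
g_{\lambda,\mu}(\zeta)\lesssim\delta(\zeta)\qquad\text{whenever}\quad\dist\big(\nu(\zeta),\{\lambda,\mu\}\big)\ge\eta.
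\end{equation}

\noindent\emph{Conclusion.} For every $\zeta$, at least two of the three values $1,i,-1$ are at distance at least $\frac12$ from $\nu(\zeta)$. By \eqref{eqn:lower} and \eqref{eqn:upper},
\[
\delta\approx\min\{g_{1,i},\,g_{1,-1},\,g_{i,-1}\}.
\]
So by \eqref{eqn:gap}, $\K_1$ exists and is a positive integer. Now \eqref{eqn:lower} says that $\K^{\lambda,\mu}\le\K_1$. Choose a sequence $\zeta_m\to1$ along which $\nu(\zeta_m)$ converges to a point $\mu_0\in\C\cup\{\infty\}$. If neither $\lambda$ nor $\mu$ equals $\mu_0$, then \eqref{eqn:upper} applies to $\zeta_m$ for some $\eta>0$ and all large $m$, and it gives $\K^{\lambda,\mu}\ge\K_1$. \qed

\begin{remark}
The proof also recovers the known fact that $\K_1$ is even. For $\lambda\in\T\setminus\{\mu_0\}$, some $\psi=\psi^\lambda_j$ satisfies $|\psi(\zeta_m)-a(\zeta_m)|\lesssim\delta(\zeta_m)$ along a subsequence. The function
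\[
h(z_2)=\bar\lambda\,\psi(z_2)\,\tfrac{\partial\phi}{\partial z_1}(\psi(z_2),z_2)
\]
is meromorphic near $1$, and $h(\zeta)=|b_\zeta'(\psi(\zeta))|>0$. By \eqref{eqn:deriv} and \eqref{eqn:sup}, $h\approx1/\delta$ along the subsequence, so $h$ has a pole of order $\K_1$ at $1$. Since $h(e^{it})$ is positive for small $t$ of either sign, that order is even. The reciprocal $1/h$ is one of the Clark weights whose vanishing orders are determined in \cite{ABBCS}.
\end{remark}

\section{Exchanging the variables}\label{sec:equal}

Order of contact is unchanged when two graphs with nonzero slopes are solved for the other variable. This gives the next result.

\begin{theorem}\label{thm:equal}
Assume (A). Then $\K_1=\K_2$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:smooth} and \ref{thm:CO}, we can choose $\lambda\ne\mu$ and functions $\psi=\psi^\lambda_i$ and $\chi=\psi^\mu_j$, both with nonzero derivative at $1$, whose difference vanishes to order $\K_1$. Their local inverses give graphs $z_2=\psi^{-1}(z_1)$ in $\LL_\lambda$ and $z_2=\chi^{-1}(z_1)$ in $\LL_\mu$. For $z_1=\psi(w)$ near $1$,
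\[
|\psi^{-1}(z_1)-\chi^{-1}(z_1)|=|\chi^{-1}(\chi(w))-\chi^{-1}(\psi(w))|\approx|\chi(w)-\psi(w)|\approx|1-z_1|^{\K_1}.
\]
Theorem \ref{thm:CO}, with the variables interchanged, now gives $\K_1\le\K_2$. The reverse inequality follows by symmetry.
\end{proof}

Write $\K$ for the common value.

\begin{corollary}\label{cor:integral}
Assume (A). For every sufficiently small open set $E\subseteq\T^2$ containing $(1,1)$, every $1\le\p<\infty$, and $j=1,2$,
\[
\frac{\partial\phi}{\partial z_j}\in L^\p(E)\iff\K(\p-1)<1.
\]
The same equivalence holds on $\T^2$, with $\K$ replaced by the largest contact order among the singularities of $\phi$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:equal}, it is enough to treat $j=1$. From \eqref{eqn:sup} and $\int_\T|b_\zeta'|\le2\pi n$, we get $\int_I|b'_\zeta|^\p\lesssim\delta(\zeta)^{1-\p}$. On the other hand, on the arc of length $\delta(\zeta)$ centered at $a(\zeta)/|a(\zeta)|$, the term of \eqref{eqn:deriv} coming from $a(\zeta)$ is at least $1/(4\delta(\zeta))$. This arc lies in $E_\zeta=\{x\colon(x,\zeta)\in E\}\subseteq I$ when $\zeta$ is close to $1$. Hence
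\[
\int_{E_\zeta}|b_\zeta'(x)|^\p\,|dx|\approx\delta(\zeta)^{1-\p}\approx|1-\zeta|^{-\K(\p-1)},
\]
and we integrate in $\zeta$. The global statement follows because $\phi$ is smooth on $\T^2$ away from its finitely many singularities.
\end{proof}

\section{Locating the exceptional value}\label{sec:examples}

Since the number $\nu$ in Lemma \ref{lem:key} is explicit, the excluded level can be found from the zeros alone.

\begin{proposition}\label{prop:value}
In Theorem \ref{thm:CO}, one may take for $\mu_0$ any cluster value, as $\zeta\to1$, of
\[
\frac{\partial q/\partial z_1}{\partial p/\partial z_1}\big(a(\zeta),\zeta\big).
\]
In particular, if one of these cluster values is not unimodular, then no level needs to be excluded.
\end{proposition}

\begin{proof}
Suppress $\zeta$, write primes for $z_1$-derivatives, and use the notation of Lemma \ref{lem:key} with $b=q/p$. As $p$ is a constant multiple of $\prod_k(1-\bar a_kz_1)$, we have $S-d=-ap'(a)/p(a)$. Also $b'(a)=q'(a)/p(a)$. Since $S\to\infty$ as $\zeta\to1$, it follows that $p'(a)\neq0$ and
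\[
\nu=\Big(1-\frac dS\Big)\frac{q'(a)}{p'(a)}.
\]
Thus $\nu$ and $q'(a)/p'(a)$ have the same cluster values.
\end{proof}

\subsection{An exceptional value may occur}
For the function \eqref{eqn:example}, the quotient in Proposition \ref{prop:value} is $2\zeta-1$, so $\mu_0=1$. This level does have to be excluded: the only graph in $\LL_1$ is $z_1=1$, which gives $\K^{1,\mu}=1$ for every $\mu\ne1$, whereas $\K=2$.

\subsection{An exceptional value need not occur}
For the square of \eqref{eqn:example}, the zeros are double and the quotient vanishes, so $\mu_0=0$. Hence $\K^{\lambda,\mu}=2$ for all distinct $\lambda,\mu\in\T$. This can also be checked directly, since each level set of the square is a union of two level sets of \eqref{eqn:example}, at least one of which is not $\LL_1$.

\end{document}
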